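\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Hurwitz existence problem for real meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real meromorphic function with real critical values has a pattern, which records the real points of its critical fibres. Consider a passport of large degree $n$ in which no critical value carries more than a small fixed fraction of the ramification or of the critical points. We prove, in every genus, that it is realized by a real function if and only if it has an admissible pattern. In genus $O(n/\log n)$, and in particular for rational functions, its real Hurwitz number is at least $C^{-n}$ times the complex one, whatever the order of the critical values. The existence criterion holds for all passports of large degree and of genus at least $Cn^{3/2}$, and the exponent $3/2$ is sharp.

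\smallskip
\noindent\emph{Keywords}: Real meromorphic functions; Hurwitz existence problem; Chord diagrams; Hurwitz numbers.
\end{abstract}

\maketitle

\section{Introduction}

Fix distinct points $y_1,\dots,y_k$ of $\bar\C=\C\cup\infty$ and partitions $\lambda_1,\dots,\lambda_k$ of $n$ different from $(1^n)$. Suppose that $\lambda_i$ has $\ell_i$ parts, of which $\kappa_i$ are greater than $1$, and put
$$
w_i=n-\ell_i,\qquad W=\sum w_i,\qquad K=\sum\kappa_i .
$$
These data form a \emph{passport} $\Lambda$ of degree $n$ and genus $g$ if $W=2n+2g-2$ for an integer $g\ge0$. A meromorphic function $f$ on a compact connected Riemann surface $P$ \emph{has passport} $\Lambda$ if its critical values are the $y_i$ and its local degrees over $y_i$ are the parts of $\lambda_i$. Then $P$ has genus $g$ and $f$ has $K$ critical points. The number $\C h_\Lambda$ of such functions, up to isomorphisms of $P$, is the \emph{Hurwitz number}.

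The question of when $\C h_\Lambda>0$ goes back to Hurwitz \cite{Hu}. Edmonds, Kulkarni and Stong \cite{EKS} proved that this is so if $n\ne4$ and $W\ge3(n-1)$. A recent preprint \cite{SWZ} settles the case of prime degree; for the state of the general problem see \cite{LSXYZ}.

The function $f$ is \emph{real} if $f\circ\iota=\bar f$ for some antiholomorphic involution $\iota$ of $P$. From now on the points $y_1,\dots,y_k$ lie on the circle $\bar\R=\R\cup\infty$, in this cyclic order. We denote by $\R h_\Lambda$ the number of real functions among the $\C h_\Lambda$ complex ones, and call $\Lambda$ \emph{realizable} if $\R h_\Lambda>0$. Both notions depend on the order of the critical values.

Generic real rational functions were classified and counted in \cite{NSV,SV}. For other passports the main goal has been to find lower bounds that hold for every order. Itenberg and Zvonkine \cite{IZ} obtained such bounds for polynomials from an invariant signed count, and reported that their attempts to treat the general case had failed. Their method was extended in \cite{ER} to functions with one additional simple pole. Rau \cite{Ra} and Ding \cite{Di} used tropical geometry to bound $\R h_\Lambda$ when only two critical values are not simple, and triple points were added in \cite{DLLY}. These papers prove that $\log\R h_\Lambda\sim\log\C h_\Lambda$, under various conditions, when the degree is increased by adding simple critical values. I know of no earlier existence criterion or lower bound for general passports.

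Here the partitions, their number, their order and the genus are arbitrary. We ask only that no single critical value dominate. A passport is \emph{$\eps$-spread} if
$$
w_i\le\eps W\quad\text{and}\quad\kappa_i\le\eps K\qquad\text{for all }i .
$$
The answer is given in terms of admissible patterns, which are defined in \S2 by explicit numerical conditions.

\begin{main}
There are absolute constants $\eps>0$ and $C$ such that the following holds for every $\eps$-spread passport $\Lambda$ of degree $n\ge1/\eps$ and any genus $g$.

a) $\Lambda$ is realizable if and only if it has an admissible pattern. In particular, it is realizable for every order of the critical values if all $\ell_i\ge\sqrt{2n}+4$.

b) If $g\le n/100$, then $\R h_\Lambda\ge C^{-n}g^{-2g}\,\C h_\Lambda$, where $0^0=1$.
\end{main}

Part b) comes with an estimate of both numbers (Theorem~3). One consequence is the logarithmic equivalence for functions with triple ramification that is expected in \cite{DLLY}. For $g\ge Cn^{3/2}$, part a) holds without the spreadness assumption (Theorem~2).

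Patterns are introduced in \S2, where the problem is also restated in terms of involutions. In \S3 we prove two realization theorems, for small and for large genus, and deduce part a) from them. Part b) is proved in \S4. Examples showing the role of the hypotheses, and some open questions, are collected in \S5.

\section{Patterns of Real Meromorphic Functions}

This section describes the obstruction that appears in the Main Theorem. The indices $i$ of the critical values are read modulo $k$ and are called \emph{steps}.

\subsection{Defining patterns abstractly}
A \emph{form} of a partition $\lambda$ is obtained as follows. Declare some parts \emph{real}, so that the remaining ones split into pairs of equal parts. Then declare each even real part a \emph{maximum} or a \emph{minimum}. Let $a$ be the number of odd real parts, let $u$ be the number of real parts equal to $1$, and put
$$
r^-=a+2\,\#\{\text{maxima}\},\qquad r^+=a+2\,\#\{\text{minima}\}.
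$$
The form has an \emph{exit} if $r^->u$, and an \emph{entry} if $r^+>u$. It is \emph{reduced} if either $u\le1$ or all parts greater than $1$ are real.

\smallskip
\textsc{Definition.} A \emph{pattern} of $\Lambda$ is a choice of forms of $\lambda_1,\dots,\lambda_k$ such that $r_i^+=r_{i+1}^-$ for all $i$. This common value is denoted $r_i$. The pattern is \emph{admissible} if for every $t$ with $r_t=1$ there are steps $t<i<j\le t+k$ with an exit at $i$ and an entry at $j$.
\smallskip

For even $n$ every pattern is admissible. By the next lemma, finding a pattern means solving a cyclic system of linear inequalities and congruences for the $r_i$.

\begin{lemma}\label{forms}
Let a partition $\lambda$ of $n$ have $\ell$ parts, $e$ of them even. Suppose that $\rho(\lambda)$ integers occur in $\lambda$ an odd number of times, and that $o$ of these integers are odd. A pair $(r^-,r^+)$ comes from a form of $\lambda$ if and only if
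\begin{equation}\label{ineq}
\begin{gathered}
r^\pm\equiv n \pmod 2,\qquad r^-+r^+\equiv2\ell \pmod 4,\\
2\rho(\lambda)\le r^-+r^+\le2\ell,\qquad |r^+-r^-|\le2e,\qquad r^\pm\ge o .
\end{gathered}
\end{equation}
In this case the form can be chosen reduced.
\end{lemma}

\begin{proof}
A form has $s=(r^-+r^+)/2$ real parts, and necessity follows. Conversely, put $b=\min(e,s-o)$ and $a=s-b$. Since $o\equiv n\equiv\ell-e\pmod2$, we have $a\equiv o$ and $b\equiv e\pmod2$. Moreover $o\le a\le\ell-e$ and $\rho(\lambda)-o\le b\le e$. Hence we can declare $a$ odd and $b$ even parts real. As $a\le\min(r^-,r^+)$, we can take $(r^--a)/2$ maxima and $(r^+-a)/2$ minima.

If the form is not reduced, pair off two real parts equal to $1$ and make a pair of larger parts real. If these are even, take one maximum and one minimum. This decreases $u$ and preserves $r^\pm$.
\end{proof}

Throughout the paper $\rho=\max(1,\rho(\lambda_1),\dots,\rho(\lambda_k))$. Clearly $\rho\le\sqrt{2n}$.

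\begin{lemma}\label{many}
If all $\ell_i\ge\rho+4$, then $\Lambda$ has a pattern with all $r_i\ge2$, and hence an admissible one.
\end{lemma}

\begin{proof}
Take $r\in\{\rho+1,\rho+2\}$ of the same parity as $n$. Let $r_i\in\{r,r+2\}$ change exactly at the steps with odd $w_i$. The number of these steps is even. Since $w_i$ has the parity of the number of even parts of $\lambda_i$, conditions \eqref{ineq} hold.
\end{proof}

\subsection{Getting patterns from meromorphic functions}
We use the standard description of real coverings by involutions, cf.\ \cite{AN,Ca,GMR}. Let $f$ be real with passport $\Lambda$. The $n$ components of the preimage of the open upper half-plane are the \emph{sheets} of $f$. For a regular value $y\in\bar\R$, each sheet has one point of $f^{-1}(y)$ on its boundary, so $\iota$ induces an involution $\tau_y$ of the set of sheets. It is constant on $(y_i,y_{i+1})$, where we denote it $\tau_i$. We regard an involution as a matching, and call its $2$-cycles \emph{edges}.

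The components of the graph formed by the edges of $\tau_{i-1}$ and $\tau_i$ correspond to the $\iota$-orbits in $f^{-1}(y_i)$. A cycle with $2j$ vertices is a conjugate pair of points of local degree $j$; a double edge is the case $j=1$. A path with $j$ vertices is a real point of local degree $j$. For even $j$ it is a maximum if its ends are fixed by $\tau_{i-1}$, and a minimum if they are fixed by $\tau_i$.

Thus the pairs $(\tau_{i-1},\tau_i)$, up to conjugation, are the same as the forms of $\lambda_i$, and $f$ defines a pattern. Here $r_i$ is the number of fixed points of $\tau_i$, and $u$ is the number of common fixed points of $\tau_{i-1}$ and $\tau_i$. An exit means that some sheet ceases to be fixed, and an entry means that some sheet becomes fixed.

\emph{The pattern of a function is admissible.} Indeed, let $x$ be fixed by $\tau_t$. Since $P$ is connected, $x$ is moved by some other $\tau_s$. Going once around from $t$, the sheet $x$ first exits and later enters.

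Conversely, take any cyclic sequence of involutions $\tau_i$. Glue $n$ upper and $n$ lower hemispheres, attaching the upper one with number $x$ to the lower one with number $\tau_i(x)$ along $[y_i,y_{i+1}]$. By the Riemann existence theorem we get a real function with these involutions. Its domain is connected provided that the union of the edges of all $\tau_i$ is connected, and that either it contains a triangle or some $\tau_i$ has a fixed point.

We shall need the following \emph{identification of sheets}. Let $Q,Q'$ be disjoint sets of sheets with $|Q|=|Q'|\le2$, and let $H,H'\subset\bar\R$ be disjoint closed arcs. Suppose that $Q$ is an orbit of $\tau_y$ for all $y\notin H$, and $Q'$ is an orbit for all $y\notin H'$. For $y\notin H'$ delete $Q'$ from $\tau_y$. For $y\notin H$ delete $Q$ and rename $Q'$ as $Q$ by a fixed bijection. The two rules agree where both apply. The result has $|Q|$ fewer sheets and the same real and nonreal critical points.

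\section{Realization Theorems}

Part a) of the Main Theorem is deduced in \S3.4 from the next two statements.

\begin{theorem}\label{small}
There is $\eps_1>0$ such that every $\eps_1$-spread passport with $g\le W/100$ is realized by a real function all of whose critical points are real. For $g=0$ one can require, in addition, that there be four disjoint closed arcs $H_1,\dots,H_4$ with ends at critical values and, for each $b$, a sheet fixed by all $\tau_y$ with $y\notin H_b$.
\end{theorem}

\begin{theorem}\label{large}
There is $C_0$ with the following property. Let $n\ge C_0$, $g\ge C_0n$ and
\begin{equation}\label{size}
\sum_i\min(\kappa_i,\rho)\ge C_0\rho .
\end{equation}
Then $\Lambda$ is realizable if and only if it has an admissible pattern. If this pattern has all $r_i>0$, the function can be chosen with the same property.
\end{theorem}

Condition \eqref{size} holds for every passport with $g\ge C_0n^{3/2}$, since then $k\ge W/n\ge C_0\rho$. It also holds for $\eps$-spread passports with $\eps\le1/(2C_0)$. Indeed, with $\kappa=\max\kappa_i$ we have $\rho\le2\kappa$, so the sum is at least $K\rho/(2\kappa)\ge\rho/(2\eps)$.

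Theorem~\ref{small} is proved by drawing a labeled chord diagram in a disc. Such diagrams are the gardens of \cite{NSV} and the nets of \cite{EG,EGSV}, with multiple chords allowed. For Theorem~\ref{large} we build a sequence of involutions that need not close up, and then correct it by conjugations. The idea of first merging many small permutations into a few large ones is taken from \cite{EKS}.

\subsection{Proof of Theorem 1}
Write $\eps$ for $\eps_1$. The constants in $O(\cdot)$ are absolute, and $\eps K,\eps W\ge1$. A part $j\ge2$ of $\lambda_i$ is called a \emph{vertex} $v$ with \emph{value} $y_i$ and \emph{valency} $|v|=j-1$. A vertex is odd or even according to its valency.

A \emph{row} in an arc $A\subset\bar\R$ consists of an initial sign $d_0=\pm1$ and a sequence $v_1,\dots,v_p$ of vertices with values in $A$, consecutive values being distinct. Put $d_j=(-1)^{|v_j|}d_{j-1}$. The move from $v_j$ to $v_{j+1}$ is \emph{direct} if it goes along $A$ in the direction $d_j$, and \emph{long} otherwise. The row is \emph{proper} if no vertex of valency $1$ lies between two long moves. Its \emph{length} is
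$$
m=\sum|v_j|-2\,\#\{\text{long moves}\}.
$$
We arrange the vertices in five proper rows of almost equal length, and then join neighboring rows by chords.

\smallskip
\textsc{Step 1.} \emph{Arcs and a reserve.} Let $\mu(v)$ be the largest odd integer not exceeding $|v|$, and let $T=\sum\mu(v)\ge W/2$. Cut $\bar\R$ at regular values into consecutive arcs $A_1,\dots,A_5$, with $\sum\mu(v)=T/5+O(\eps W)$ on each. Number them so that $A_4$ carries at least $K/5$ vertices. Among these there are at least $K/20$ vertices of the same parity and of valency at most $10W/K$.

Cut $A_4$ at regular values into $16$ arcs, each carrying at least $K/320-O(\eps K)$ of them. From each arc set aside $q=\lceil15\eps K\rceil+2$ such vertices. Their total valency is $O(\eps W)$. Unite the $16$ arcs by fours into consecutive arcs $G_1,\dots,G_4$. The vertices set aside in $G_b$ form $q$ \emph{quadruples} $p_1,p_2,p_3,p_4$ with strictly increasing values.

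The common end of $A_1,A_2$ and the common end of $G_2,G_3$ divide $\bar\R$ into two arcs,
$$
A_1^+\supset G_3\cup G_4\cup A_1,\qquad A_2^+\supset A_2\cup G_1\cup G_2 .
$$

\smallskip
\textsc{Step 2.} \emph{Zigzags.} Consider the remaining vertices of one parity in $A_a$. By discarding some vertices with a single common value, we can make their number even, say $2h$, with no value occurring more than $h$ times. List them by value as $x_1\le\dots\le x_{2h}$. Then $x_j<x_{h+j}$, so the zigzag
$$
x_{h+1},\,x_1,\,x_{h+2},\,x_2,\,\dots,\,x_{2h},\,x_h
$$
goes strictly down and up in turn.

Let $Z_a$ be the odd zigzag followed by the even one. If the two vertices at the junction have equal values, discard the second. Give $Z_a$ the initial sign $+$. All moves of the odd zigzag are then direct, and those of the even zigzag are alternately direct and long. So $Z_a$ is proper, has final sign $+$, and has length $\sum_{v\in Z_a}\mu(v)+O(1)$. Altogether we have discarded at most $15\eps K$ vertices, of total valency at most $15\eps W$.

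\smallskip
\textsc{Step 3.} \emph{The discarded vertices.} To each discarded vertex $z$ assign its own quadruple. Take it from an arc $G_b$ that lies in the same arc $A_1^+$ or $A_2^+$ as the value of $z$, but does not contain this value. At least two quadruples in each $G_b$ stay unassigned.

Given an initial sign, we turn each quadruple into a short row, called a word. Two vertices of the same parity with distinct values can always be ordered so that the move between them is direct; we write this order as $\{p,p'\}$.
\begin{enumerate}
\item For an unassigned quadruple, put $p_1,p_4$ at the ends, ordered so that the first and third moves are direct. Put $p_2,p_3$ between them. By ordering these two we can make the middle move direct or long at will.
\item If $|z|\ge2$, take $\{p_1,p_2\}\,z\,\{p_3,p_4\}$.
\item If $|z|=1$ and the $p_j$ are odd, take $\{p_1,p_2\}\,z\,\{p_3,p_4\}$ or $p_1\,z\,p_2\,\{p_3,p_4\}$. Since $z$ lies on one side of all the $p_j$, in one of these words both moves at $z$ are direct. We take that one.
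\item If $|z|=1$ and the $p_j$ are even, leave $z$ out for the moment, lower the valency of $p_2$ by $1$, and take $p_1\,p_2\,p_3\,p_4$. Exactly one of the two moves at $p_2$ is long.
\end{enumerate}
In each word, every vertex of valency $1$ is adjacent to a direct move.

Concatenate the words of $G_3$ and $G_4$ alternately into $Y_1$, and those of $G_1$ and $G_2$ alternately into $Y_2$. Our five rows are
$$
Z_1Y_1\ \text{ in }A_1^+,\qquad Y_2Z_2\ \text{ in }A_2^+,\qquad Z_3,\quad Z_4,\quad Z_5 .
$$
Each word or row starts with the final sign of the preceding one. The total valency of each $Z_a$ is even, hence so is that of $Y_1Y_2$. Therefore every $Z_a$ does start with $+$. The rows are proper and have lengths $m_a=T/5+O(\eps W)$, whose sum is even.

The cyclic system $s_{a-1}+s_a=m_a$ has the integer solution
$$
s_a=\tfrac12(m_a+m_{a+1}-m_{a+2}+m_{a+3}-m_{a+4})=T/10+O(\eps W)\ge W/25 .
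$$
In each $G_b$ make the middle move of one unassigned word long. Switching the middle move of one more unassigned word changes $s_2$ by $1$, so we may assume that $s_2$ is even.

\smallskip
\textsc{Step 4.} \emph{The chord diagram.} Place the five rows counterclockwise on the boundary of a disc. For each long move draw a chord joining its two vertices; it cuts off a face called a \emph{lune}. Attach free ends to each vertex $v$ so that the number of chords and free ends at $v$ is $|v|$. This is possible because the rows are proper. Row $a$ has $m_a$ free ends. Join its last $s_a$ free ends to the first $s_a$ free ends of row $a+1$ by nested chords.

We now map the diagram to $\bar\R$. The \emph{spine} of a row is the path formed by the boundary arcs of its direct moves and the chords of its long moves. Map each edge of the spine onto the segment between the values of its ends, within the arc of the row. Map the boundary arc of a lune onto the complement of the image of its chord.

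The free ends cut the spine into pieces numbered $0,\dots,m_a$, some of which are single points. Give piece $h$ the direction $(-1)^hd_0$. Let $\delta_j$ be $1$ if the $j$th move is long, and $0$ otherwise. The $j$th edge of the spine is mapped in the direction $(-1)^{\delta_j}d_j$, and the number of free ends preceding it is congruent to $|v_1|+\dots+|v_j|+\delta_j$ modulo $2$. Hence every piece is mapped monotonically in its own direction.

Apart from the lunes, there are $s_a$ faces between rows $a$ and $a+1$, and one central face. A face between two rows contains piece $m_a-h$ of the first and piece $h$ of the second, where $h<s_a$. The central face contains one piece of each row. All pieces of a face have the same direction $d$, and adjacent faces have opposite directions. For the central face $d=(-1)^{s_2}=+1$.

Traverse each of these faces counterclockwise, and map each of its remaining edges onto the arc that joins the values of its ends in the direction $d$. The two faces adjacent to a chord prescribe the same image for it.

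Since $s_1$ exceeds the valency of $Y_1Y_2$, all pieces meeting $Y_1$ or $Y_2$ belong to faces between rows $1$ and $2$. The two pieces of such a face are mapped into the disjoint arcs $A_1^+$ and $A_2^+$. The pieces of any other face are mapped into distinct arcs $A_a$, and for the central face these follow in positive order. Thus the boundary of every face is mapped homeomorphically onto $\bar\R$.

Next we restore the vertices $z$ left out in case (4). The vertex $p_2$ belongs to a lune whose chord is mapped into $G_b$. So the boundary arc of this lune contains a point mapped to the value of $z$. Put $z$ at this point and join it to $p_2$ by a chord. Map this chord onto the former image of the boundary arc between $p_2$ and $z$, and map that boundary arc onto the complement. All vertices now have the right valencies, and the face boundaries are still mapped homeomorphically.

Extend the map homeomorphically over each face onto a hemisphere, preserving orientation, and reflect in the boundary of the disc. We obtain a branched covering of spheres that commutes with conjugation, and hence a real rational function of degree $W/2+1$. Its critical points are the vertices, with local degrees $|v|+1$. Its sheets correspond to the faces of the diagram, and $\tau_y$ interchanges two faces exactly when they share a chord whose image contains $y$. The four lunes arranged at the end of Step~3 provide the arcs $H_b\subset G_b$. This proves the theorem for $g=0$.

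\smallskip
\textsc{Step 5.} \emph{Positive genus.} Let $H\subset A_2\cup A_3$ and $H'\subset A_4\cup A_5$ be disjoint closed arcs containing all critical values in these two unions. Every second chord between rows $2$ and $3$ has an image containing the complement of $H$. This gives more than $W/200$ disjoint pairs of faces between these rows that are orbits of $\tau_y$ for all $y\notin H$. Rows $4$ and $5$ give as many pairs for $H'$.

Identify $\lfloor g/2\rfloor$ pairs of the first kind with pairs of the second kind, as in \S2.2. If $g$ is odd, identify also two of the four lunes. The surface stays connected, the critical points do not change, and the degree becomes $W/2+1-g=n$. \qed

\subsection{On sequences of involutions with few fixed points}
Put $L=10\rho\le10\sqrt{2n}$. In this subsection and the next, $n$ is sufficiently large. The \emph{weight} of an interval of steps is the sum of its $w_i$. Its \emph{size} is the sum of its $\min(\kappa_i,\rho)$, and does not exceed the weight.

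\begin{lemma}\label{lower}
Any pattern can be replaced by a pattern with reduced forms and all $r_t\le L$, such that:

a) the set of $t$ with $r_t=1$ is unchanged, and positive $r_t$ stay positive;

b) for odd $n$, one prescribed exit and one prescribed entry are preserved;

c) an interval of steps with all $\ell_i\ge L$ contains at most two steps with $r^-=2$ and a maximum, and at most two steps with $r^+=2$ and a minimum.
\end{lemma}

\begin{proof}
Suppose that some $r_t>L$. There are three integers $\theta\in[2\rho+3,2\rho+8]$ with $\theta\not\equiv n\pmod2$. Choose one that is not the midpoint of a jump $r^+-r^-=\pm2$ at either prescribed step. Subtract $4$ from every $r_t>\theta$. The lowered values are at least $2\rho$, and a jump $\Delta$ that crosses $\theta$ acquires the absolute value $\bigl||\Delta|-4\bigr|\le|\Delta|$. So \eqref{ineq} still holds. Repeat until all $r_t\le L$, and choose reduced forms.

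At the prescribed steps the jumps have moved towards $0$ without passing it. Suppose that the new form at such a step has no exit, that is, $u=r^-$. If $r^-\le1$, then $r^-$ is unchanged and the odd real part, if any, is determined by the partition. So the old form had no exit. If $r^-\ge2$, then all parts greater than $1$ are real minima, and the jump equals $2e$. The old jump was at least as large, so again the old form had no exit. Entries are treated in the same way. This proves b).

Property c) is vacuous for odd $n$. Let $n$ be even. Suppose that an interval with all $\ell_i\ge L$ contains steps $a<b$ with a maximum at $a$, a minimum at $b$, and $r_a,\dots,r_{b-1}\le2$. The jump at $a$ is at most $2e-4$ and the jump at $b$ is at least $4-2e$, with $e$ taken for the respective partition. Hence adding $4$ to $r_a,\dots,r_{b-1}$ preserves \eqref{ineq}. Do this as long as possible, choosing reduced forms each time.

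Now let $a<a'$ be two steps of such an interval with $r^-=2$ and a maximum. Let $c<a'$ be the last step before $a'$ with a maximum. Then $r_c\le\dots\le r_{a'-1}=2$. No step $b\ge a'$ of the interval has a minimum, since for the first such step we could apply the operation to $c$ and $b$. So $r_t=0$ from $t=a'$ to the end of the interval, and there is no third such step. The other half of c) is symmetric.
\end{proof}

Fix a pattern given by Lemma~\ref{lower}. A \emph{walk} along an interval of steps is a sequence of involutions in which each consecutive pair has the prescribed form. If a walk starts at $\alpha$, then any permutation carrying $\alpha$ to $\tau$ \emph{transports} it to a walk starting at $\tau$. Such a permutation can be prescribed arbitrarily on the fixed points and on the oriented edges of $\alpha$. The lemmas below hold equally with the order of the steps reversed.

\begin{lemma}\label{change}
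Let $q\le n/20$. An interval of weight at least $2q+L+4$ has an initial subinterval with a walk from some $\alpha$ to some $\alpha'$, such that at least $q$ edges of $\alpha$ are not edges of $\alpha'$.
\end{lemma}

\begin{proof}
Call the edges of $\alpha$ old. Suppose that the current involution $\tau$ lacks fewer than $q$ old edges. Then it has more than $n/4$ old edges and fewer than $q+L/2$ other edges. Let the next step remove $c$ edges and create $c'$ edges. If $c\ge n/4$, at least $q$ of the removed edges are old, and we are done.

Otherwise the step has $\ell\ge L$, because every retained edge gives two parts equal to $1$. Perform the step so that all removed edges are old. A created edge with an end on a removed edge is then not old. The other created edges are maxima of local degree $2$. They form a matching on the fixed points of $\tau$, which we can choose freely. If $r^-\ge3$, we choose it to avoid the old edges. By Lemma~\ref{lower}c), at most two old edges are created again in the whole process.

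Thus the number of missing old edges is at least $\sum c-2$. Each step has $w\le c+c'$, and $\sum c'\le\sum c+L/2$. So $\sum c-2$ reaches $q$ within the interval.
\end{proof}

A set $U$ of sheets is \emph{free} for $\tau$ if $\tau(U)\cap U=\varnothing$. We call $U$ \emph{small} if $3|U|+2L\le n/20$.

\begin{lemma}\label{steer}
Let $U$ be small and contain no fixed point of the current involution $\tau$.

a) The next step can be made so that $U$ still contains no fixed point, and stays free if it was free. One can prescribe which fixed points of $\tau$ exit.

b) Along any interval of weight at least $6|U|+5L+4$ there is a walk from $\tau$ to an involution for which $U$ is free.

c) If $U$ is free for $\tau$, then along such an interval there is a walk from $\tau$ that passes through an involution containing a prescribed perfect matching of $U$.
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'$ be the ends of a walk. Among any $3|U|+L$ edges of $\alpha$ one can select $|U|$ edges that contain no fixed point of $\alpha'$, and no two of which are joined by an edge of $\alpha'$.

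For a), apply this to a single step, and transport it so that selected edges go to the edges of $\tau$ meeting $U$. For b), do the same with the walk of Lemma~\ref{change} for $q=3|U|+2L$, selecting among the edges of $\alpha$ that are not in $\alpha'$. Then finish the interval using a).

For c), note that $\alpha'$ has at least $3|U|+L$ edges that are not in $\alpha$. Select among them with the roles of $\alpha$ and $\alpha'$ exchanged. The ends of the selected edges lie on pairwise distinct edges of $\alpha$. So we can transport the walk in such a way that selected edges go to the prescribed matching.
\end{proof}

\begin{lemma}\label{mix}
There is an absolute constant $C_1$ such that along any interval of weight at least $C_1n$ there is a walk from some $\tau'$ to some $\tau''$, together with a set $S$ of at most $C_1L$ sheets, with the following property. For every even permutation $\pi$ fixing $S$ pointwise there is a walk along this interval from $\tau'$ to $\pi\tau''\pi^{-1}$ whose edges include a triangle and connect all sheets outside $S$.
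\end{lemma}

\begin{proof}
Let $N$ be a matching with at most $n/200+2$ edges. A \emph{round} for $N$ extends a walk as follows. Delete from $N$ the at most $L$ edges that contain a fixed point of the current involution, and put their ends into $S$. By Lemma~\ref{steer}b) and c), continue to an involution that contains the rest of $N$, and mark it. A round uses weight at most $3n$.

Divide the sheets into $400$ blocks $X_1,\dots,X_{400}$ of almost equal cardinality. For $V=X_i\cup X_j$ choose sets $V',V''$ of the same cardinality, with $V,V',V''$ disjoint. Choose a matching $N'$ of $V$ with $V'$ and a matching $N''$ of $V$ with $V''$. Make four rounds, for $N',N'',N',N''$. A \emph{series} consists of doing this for all pairs $i<j$ in lexicographic order. Our walk consists of five series, followed by arbitrary steps. The number of rounds is an absolute constant, which gives $C_1$.

Suppose that $h_p$ commutes with the $p$th marked involution for each $p$. Conjugate the part of the walk between the $p$th mark and the next mark (or the end) by $h_1\cdots h_p$. The result is again a walk starting at $\tau'$.

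For permutations $\beta,\gamma$ of $V\setminus S$, let $\beta'$ act as $\beta$ on $V$ and as its copy on $V'$. Let $\gamma''$ act similarly on $V$ and $V''$. In the four rounds for $V$ we may take $h_p$ equal to $\beta'$, $\gamma''$, $(\beta')^{-1}$, $(\gamma'')^{-1}$. Their product is the commutator of $\beta$ and $\gamma$. Every even permutation is a commutator in the symmetric group \cite{Or}, so this product can be any even permutation of $V\setminus S$.

Therefore the product over a series can be any even permutation of the complement of $S$. Indeed, we can sort such a permutation: at stage $(i,j)$, return to its place every element of $X_i$ that currently lies in $X_i\cup X_j$, using two other elements to adjust the parity. At the last stage an even permutation of the last two blocks remains, and we undo it.

Consequently the involutions at the ends of the five series can be conjugated by five independent even permutations of the complement of $S$. Take the last one to be $\pi$. Each of the first four involutions has more than $2n/5$ edges outside $S$. Choose a path through all sheets outside $S$, and split its edges into three matchings by their numbers modulo $3$. Make the first three involutions contain these matchings, and the fourth an edge that closes a triangle.
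\end{proof}

A step is \emph{idle} if $r^-=r^+=u=1$. A partition has at most one form with $r^-=r^+=1$, so Lemma~\ref{lower} does not change the set of idle steps.

\begin{lemma}\label{clear}
Suppose that an interval has size at least $D+17\rho$, and that each of its subintervals consisting of idle steps has size at most $D$. Let $U$ be small. Then from any initial involution there is a walk along the interval whose last involution fixes no point of $U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{steer}a), we can make each step so that no point of $U$ enters and as many points of $U$ as possible exit. Suppose that a point of $U$ is fixed at the end. Then all steps have $u\ge1$, and $\sum(r^--u)<L$. Hence $\sum(r^+-u)<2L$. Each real part greater than $1$ contributes $2$ to the total of these two sums. Since the forms are reduced, the steps with $u\ge2$ have total size less than $3L/2=15\rho$.

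After the first step with $u=1$ only one point of $U$ is fixed, so there are no later exits. From then on $r^-=u$ and $r_t$ is nondecreasing. Hence the later steps with $u=1$ are consecutive, and all but the last of them are idle. The size of the interval is therefore less than $15\rho+2\rho+D$, a contradiction.
\end{proof}

\subsection{Proof of Theorem 2}
Necessity was shown in \S2.2. Take an admissible pattern. Cut the cycle of steps into two intervals, each of weight at least $W/2-n$. By \eqref{size} one of them, $J$, has size at least $C_0\rho/2$. Call the other $I_0$. Put
$$
D_0=(6C_1+5)L+4,\qquad D=2D_0+2\rho .
$$
Then $D=O(\rho)$, and we take $C_0$ large compared with $C_1$. Since $n\ge C_0$, the set $S$ of Lemma~\ref{mix} is small.

We shall apply Lemma~\ref{mix} to an interval $I\subset I_0$, and extend its walk forward from $\tau''$ and backward from $\tau'$ to the same place in $J$. This gives two involutions $\tau^+$ and $\tau^-$ with equally many fixed points. It suffices to arrange that

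\smallskip
$(*)$ \emph{$S$ is free for both $\tau^+$ and $\tau^-$, except possibly for one sheet that is fixed by both but is moved somewhere outside $I$.}
\smallskip

Indeed, there is then a permutation $\pi$ fixing $S$ pointwise with $\pi\tau^+\pi^{-1}=\tau^-$. We can make it even by interchanging the ends of an edge disjoint from $S$. Replace the walk along $I$ by the one given by Lemma~\ref{mix} for $\pi$, and conjugate the forward extension by $\pi$. The walk closes up. Its edges include a triangle and connect the sheets outside $S$, and by $(*)$ the sheets of $S$ are connected to these. So it defines the required function. The last assertion of the theorem follows from Lemma~\ref{lower}a).

\smallskip
\emph{Case 1: every idle subinterval of $J$ has size at most $D$.} Apply Lemma~\ref{lower} and take $I=I_0$. Cut $J$ into four intervals of size at least $D+17\rho$. Going forward, use Lemma~\ref{clear} on the first and Lemma~\ref{steer}b) on the second, with $U=S$. Going backward, do the same on the fourth and the third. This gives $(*)$.

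\smallskip
\emph{Case 2: $J$ contains an idle interval $J_0$ of size greater than $D$.} Then $n$ is odd. Choose $t$ cutting $J_0$ into two parts of size at least $D_0$; we have $r_t=1$. Apply Lemma~\ref{lower}, preserving the exit and the entry given by admissibility. In the new pattern let $i$ be the first exit and $j$ the last entry among the steps $t+1,\dots,t+k$. Then $i<j$. Choose $I\subset I_0$ of weight at least $C_1n$ containing neither $i$ nor $j$.

Extend the walk forward to the beginning of $J_0$ and backward to the end of $J_0$. Let $x^+$ and $x^-$ be the unique fixed points at these two places. We claim that we can achieve either $x^+,x^-\notin S$, or $x^+=x^-$ with this sheet moved somewhere outside $I$.

Suppose that $I$ lies between $i$ and $j$. By Lemma~\ref{steer}a), we can make step $j$ so that the entering sheets lie outside $S$. The later steps have no entries, so $u=r^+\ge1$ at each of them, and we can keep one of these sheets fixed. Thus $x^+\notin S$. Symmetrically, step $i$ gives $x^-\notin S$.

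Suppose that $I$ precedes $i$. Make the backward extension arbitrarily. There are no exits before $i$, so $x^-$ is fixed up to that step. Let it exit at $i$, keep it from being fixed until $j$, let it enter at $j$, and keep it fixed afterwards. Then $x^+=x^-$. The case where $I$ follows $j$ is symmetric. This proves the claim.

Finally, apply Lemma~\ref{steer}b) to $U=S\setminus\{x^+,x^-\}$, forward on the first part of $J_0$ and backward on the second. Idle steps do not change the fixed point, so $(*)$ holds. \qed

\subsection{Proof of part a) of the Main Theorem}
The second assertion follows from the first and Lemma~\ref{many}. By Theorems~\ref{small} and~\ref{large}, it remains to realize an $\eps$-spread passport with $W/100<g<C_0n$. In this range $g>n/100$ and $2n\le W<(2C_0+2)n$. Put
$$
\eta=\frac1{300\,C_0},\qquad \xi=\frac{2(1-2\eta)n}{W}\in\Bigl[\frac1{2C_0+2},\,1-2\eta\Bigr].
$$

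There is an arc $J\subset\bar\R$ that carries weight $\xi W+O(\eps W)$ and $\xi K+O(\eps K)$ vertices. To see this, represent the $y_i$ by consecutive segments of lengths $w_i/W$ on a circle of length $1$, and distribute the mass $\kappa_i/K$ uniformly over the $i$th segment. Arcs of length $\xi$ have average mass $\xi$, so one of them has mass exactly $\xi$. Round it to whole segments.

Take the vertices in $J$, omitting one odd vertex $z$ if their total valency is odd. They form a passport $\Lambda_1$ of genus $0$ and some degree $n_1$. The remaining vertices form a passport $\Lambda_2$ of genus $g$ and degree
$$
n_2=n+1-n_1=2\eta n+O(\eps W).
$$
Both passports are $O(\eps)$-spread. For small $\eps$ we have $C_0\le n_2\le3\eta n\le g/C_0$, and every partition of $\Lambda_2$ has at least $n_2/2$ parts. By Lemma~\ref{many} and Theorem~\ref{large}, $\Lambda_2$ is realized by a function all of whose involutions have fixed points.

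Realize $\Lambda_1$ by Theorem~\ref{small}. One of the four arcs $H_b$ lies in $J$ and misses the value of $z$. This arc contains no critical value of $\Lambda_2$, so some sheet of the second function is fixed over a neighborhood of it. Identify this sheet with the sheet of the first function that is fixed outside $H_b$. The result is a real function on a connected surface, of degree $n_1+n_2-1=n$, with passport $\Lambda$. \qed

\section{Hurwitz Numbers}

Let $m_{ij}$ be the number of parts of $\lambda_i$ equal to $j$, and put
$$
M_\Lambda=\frac{K!}{\prod_{i}\prod_{j\ge2}m_{ij}!}\,.
$$
The following estimate implies part b) of the Main Theorem. As in \cite{Ra}, no signed count is used.

\begin{theorem}\label{count}
There is an absolute constant $C_2$ such that every $\eps_1$-spread passport with $g\le n/100$ satisfies
$$
C_2^{-n}M_\Lambda\le\R h_\Lambda\le\C h_\Lambda\le C_2^{\,n}g^{2g}M_\Lambda .
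$$
The lower bound holds already for the functions with only real critical points.
\end{theorem}

\begin{proof}
We have $K\le W$ and $n\le W\le3n$. Group consecutive critical values greedily into zones, each of weight at most $\eps_1W$ and with at most $\eps_1K$ vertices. Two successive zones together violate one of these bounds, so there are at most $Z=4/\eps_1+1$ zones. Move all vertices of each zone to a single value. The resulting passport is still $\eps_1$-spread, so by Theorem~\ref{small} it is realized by a function $f$ with only real critical points.

Since $\R h_\Lambda$ depends only on the cyclic order of the $y_i$, we may assume that each zone lies in a small disc centered at the corresponding critical value of $f$. Each critical point $v$ lies in its own component of the preimage of such a disc, and this component is invariant under $\iota$. On it we compose $f$ with a homeomorphism of the disc that commutes with conjugation and is the identity on the boundary. In this way we move the value of $v$ to any $y_i$ of its zone, independently of the other critical points.

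Let $K_{zj}$ be the number of critical points of local degree $j$ in zone $z$. There are $\prod K_{zj}!\big/\prod m_{ij}!$ ways to obtain the passport $\Lambda$. An isomorphism between two of the resulting functions restricts to an automorphism of $f$ over the complement of the discs, and there are at most $n$ of these. Hence
$$
\R h_\Lambda\ge\frac{M_\Lambda}{n}\cdot\frac{\prod K_{zj}!}{K!}\,.
$$
The number $K!/\prod K_{zj}!$ counts certain sequences of $K$ pairs $(z,j)$ with $\sum(j-1)=W$. It is therefore at most $Z^K2^W$, which proves the lower bound.

For the upper bound, join a nonreal base point to the $y_i$ by a star, take its preimage, and delete the unramified leaves. We get a map of genus $g$ with $E\le2W$ edges. The function is determined by this map together with the values at its $K$ critical vertices. For a given map there are at most $M_\Lambda$ ways to assign these values.

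We count the maps by the usual tree--cotree encoding. Choose a spanning tree, and a spanning tree of the dual map among the other edges; $2g$ edges remain. Cutting along the first tree and these $2g$ edges gives a polygon, in which the other edges are noncrossing diagonals. So a rooted map is determined by two systems of parentheses, the positions of $4g$ half-edges, and a pairing of the latter. This gives at most $5^{2E}(4g)^{2g}$ maps, and the upper bound follows.
\end{proof}

For $g=O(n/\log n)$ both Hurwitz numbers thus equal $M_\Lambda e^{O(n)}$. If the genus is fixed and all but a bounded part of the ramification comes from simple critical values, both numbers are $(2n)!\,e^{O(n)}$. If it comes instead from critical values of type $(3,1^{n-3})$, both are $n!\,e^{O(n)}$. The latter estimate gives the logarithmic equivalence expected in \cite{DLLY}, together with the common asymptotics $n\log n$.

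\section{Final Remarks}

In contrast to the complex case, the obstructions of \S2 persist in arbitrarily large genus. Let $n\ge9$ be odd. A passport in which $(n)$ is adjacent to $(5,3,1^{n-8})$ has no pattern, since the first partition forces $r^\pm=1$ and the second $r^\pm\ge3$. Now take $\lambda_1=(n)$ and all other $\lambda_i=(3,3,1^{n-6})$. This passport has a unique pattern. It is not admissible, because all steps but the first are idle.

The exponent $3/2$ cannot be lowered. Let $n=p^2+2p$, $k=p$ and
$$
\lambda_1=(3,5,\dots,2p+1),\qquad\lambda_2=\dots=\lambda_p=(p^2+p+1,\,1^{p-1}).
$$
Then $g\sim n^{3/2}/2$. The only pattern has all $r_i=p$, and it is admissible. The first step replaces all $p$ fixed points, while each of the other $p-1$ steps replaces only one. So the passport is not realizable. Since $w_i=W/p$, this also shows that the condition $\kappa_i\le\eps K$ cannot be dropped from part a).

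The condition $w_i\le\eps W$ cannot be dropped from part b). Take $\lambda_1=(n)$ together with $(n-1)/2$ partitions $(3,1^{n-3})$. Each of the latter steps must remove a different edge of $\tau_1$, so $\R h_\Lambda=1$. On the other hand, $\C h_\Lambda=n^{(n-5)/2}$ by \cite{GJ}.

No attempt has been made to optimize the constants. Small degrees and nonreal critical values have not been treated.

\smallskip
\textsc{Problem.} Find the largest $\eps_1$ for which Theorem~\ref{small} holds in genus $0$. Estimate $\R h_\Lambda$ for spread passports of any genus up to a factor $e^{O(n+g)}$.

\end{document}
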